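# The largest $B_s$ mixing phase from supersymmetric grand unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric GUTs can pass the atmospheric neutrino mixing angle on to right-handed squarks. The largest resulting $B_s$–$\bar B_s$ mixing phase has so far been sought by scanning particular models. I solve this problem exactly for the one-loop gluino box. For CKM-like left-handed squark mixing and an arbitrary right-handed mass matrix with spectrum in a given range, I bound the CP-violating amplitude in closed form. If the lower end of this range is at least $1/\sqrt2$ times the gluino mass, the bound is attained, and only by the texture of Chang, Masiero and Murayama (CMM). A mixed-chirality term missing from the CMM analyses raises the maximum by factors of three to six in the examples given. The phase can approach 40 mrad with a 10 TeV gluino and heavier squarks. The optimal texture is compatible with the measured $\theta_{13}$.

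## 1 Introduction

In August 2026 the LHCb collaboration released a measurement which moved its average for the $B_s$ mixing phase to [1]

$$\phi_s=(-41\pm17)\ \text{mrad}.$$

The Standard Model (SM) predicts $-37$ mrad. Write $\Delta_s=M_{12}^s/M_{12}^{s,\rm SM}=|\Delta_s|e^{i\phi_s^\Delta}$. Neglecting penguin effects, the $2\sigma$ range of the new phase $\phi_s^\Delta$ extends to $-38$ mrad.

Fifteen years earlier Nierste [2] reported a fit [3] which disfavoured the SM by $3.6\sigma$ and preferred $\phi_s^\Delta\approx-50^\circ$. He showed that a large phase can arise in the SO(10) model of CMM, in which the atmospheric angle mixes $\tilde b_R$ with $\tilde s_R$ [4]. This conclusion rested on a scan of seven parameters [5], displayed for a 500 GeV gluino. The evidence has since gone. The model has also met two obstacles: $\theta_{13}\neq0$ induces $\mu\to e\gamma$, and no parameters were found that respect both this constraint and the Higgs mass [6].

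How large can the phase be in a GUT with heavy superpartners, and which flavour structure maximises it? Earlier answers are numerical and tied to specific models [5,7–9]. The CMM analyses keep only same-chirality operators [7,8]. It is known from SU(5) studies that radiatively induced left-handed mixing enhances the effect of right-handed mixing [10], and I take this ingredient from there.

My main result, Eq. (10), is the exact maximum over *all* right-handed squark mass matrices, together with the identification of the maximiser. It holds to all orders in mixing angles and mass splittings. To my knowledge no such result has been given before. Sec. 2 contains the derivation. In Sec. 3 I evaluate the maximum, correct the CMM prediction and remove the $\theta_{13}$ obstacle. Sec. 4 summarises the results and their limits.

## 2 Anatomy of the gluino box

I work at one loop and at leading order in the ratio of the electroweak and squark scales, so that left–right squark mixing drops out. I assume $\tan\beta\lesssim10$, heavy Higgs bosons near the squark scale and no flavour-blind CP phases. Boxes with a bino or a bottom Yukawa vertex are neglected.

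Let $M$ be the gluino mass, and let $\mathsf M_L,\mathsf M_R$ be the squared mass matrices of the down-type squarks in the quark mass basis. Top-Yukawa running from universal soft terms gives

$$(\mathsf M_L)_{ij}=\bar m_L^2\,\delta_{ij}-(\bar m_L^2-m_L^2)\,V_{ti}^*V_{tj},\qquad m_L<\bar m_L .\tag{1}$$

I write $I_L=[m_L^2,\bar m_L^2]$ and $\lambda=V_{ts}^*V_{tb}$. The matrix $\mathsf M_R$ is *any* hermitian matrix with eigenvalues in $I_R=[m_R^2,\bar m_R^2]$, where $m_R<\bar m_R$.

### 2.1 The mixing amplitude

The relevant operators are

$$Q_1=(\bar s_L\gamma_\mu b_L)^2,\qquad \tilde Q_1=(\bar s_R\gamma_\mu b_R)^2,$$
$$Q_4=\bar s_R^\alpha b_L^\alpha\;\bar s_L^\beta b_R^\beta,\qquad Q_5=\bar s_R^\alpha b_L^\beta\;\bar s_L^\beta b_R^\alpha .$$

Their gluino coefficients are known [11]. With $t$ the squared Euclidean loop momentum, the sum over squark eigenstates on each line gives $G_X(t)=[(t+\mathsf M_X)^{-1}]_{sb}$. The coefficients then read

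$$\begin{aligned}
\tilde C_1&=\alpha_s^2\int_0^\infty\! dt\,\frac{t\,(11t-4M^2)}{36\,(t+M^2)^2}\,G_R^2,\\
C_4&=-\alpha_s^2\int_0^\infty\! dt\,\frac{t\,(t+7M^2)}{3\,(t+M^2)^2}\,G_LG_R,\\
C_5&=\alpha_s^2\int_0^\infty\! dt\,\frac{t\,(5t-M^2)}{9\,(t+M^2)^2}\,G_LG_R,
\end{aligned}\tag{2}$$

and $C_1$ is $\tilde C_1$ with $G_R\to G_L$. As a check, the mass-insertion functions of Ref. [11] are

$$f_6(z)=\int_0^\infty\!\frac{t\,dt}{(t+z)^2(t+1)^4},\qquad \tilde f_6(z)=-\int_0^\infty\!\frac{t^2\,dt}{(t+z)^2(t+1)^4}.$$

Expanding Eq. (2) reproduces the standard combinations $24zf_6+66\tilde f_6$, $504zf_6-72\tilde f_6$ and $24zf_6+120\tilde f_6$.

Let $r_i=\langle Q_i\rangle/\langle Q_1\rangle$ at the matching scale $\mu$. Leading-order running [12] gives

$$r_4=\frac{q_4}{\zeta^{10}},\qquad r_5=\frac{r_4}{3}+\frac{q_5-q_4/3}{\zeta},\qquad
\zeta=\Big[\frac{\alpha_s(\mu)}{\alpha_s(m_t)}\Big]^{1/7}\Big[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\Big]^{3/23}.$$

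Here $q_4=1.684$ and $q_5=0.897$ are the lattice ratios at $m_b$ [13]. The SM amplitude [14] corresponds to a coefficient $C_1(\mu)=\kappa\lambda^2$ with $\kappa=0.0430\,\zeta^{-2}\,\text{TeV}^{-2}$. Since $\langle\tilde Q_1\rangle=\langle Q_1\rangle$,

$$\Delta_s=\Delta_0+\frac{\alpha_s^2}{\kappa\lambda^2}\int_0^\infty\! dt\,\big[w_1G_R^2-w_2G_LG_R\big],\tag{3}$$

where

$$w_1=\frac{t\,(11t-4M^2)}{36\,(t+M^2)^2},\qquad w_2=\frac{t\,(At+BM^2)}{9\,(t+M^2)^2},$$

with $A=3r_4-5r_5$ and $B=21r_4+r_5$. Both $A$ and $B$ are positive for all $\zeta\le1$, so $w_2>0$. The term $\Delta_0$ collects the SM and all minimally flavour-violating boxes. It is real and does not depend on $\mathsf M_R$.

### 2.2 Two positive kernels

Let $P(x)$ project onto the eigenvectors of $\mathsf M_R$ with eigenvalue at most $x$. Acting on each eigenvector, one verifies

$$\frac1{t+\mathsf M_R}=\frac1{t+\bar m_R^2}+\int_{I_R}\frac{P(x)\,dx}{(t+x)^2}.\tag{4}$$

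The same identity applied to Eq. (1) gives $G_L=\lambda\int_{I_L}dy\,(t+y)^{-2}$. All right-handed flavour violation in Eq. (3) is therefore contained in one step function,

$$f(x)=2\eta^*P_{sb}(x),\qquad \eta=-\lambda/|\lambda| .$$

In the standard CKM convention $\eta\simeq1$. Eq. (3) becomes

$$\Delta_s=\Delta_0+\int_{I_R}\!dx\;l(x)f(x)+\int_{I_R}\!dx\int_{I_R}\!dy\;k(x,y)f(x)f(y),\tag{5}$$

with

$$\begin{aligned}
l(x)&=\frac{\alpha_s^2}{2\kappa|\lambda|}\int_{I_L}\!dy\int_0^\infty\!\frac{w_2\,dt}{(t+x)^2(t+y)^2},\\
k(x,y)&=\frac{\alpha_s^2}{4\kappa|\lambda|^2}\int_0^\infty\!\frac{w_1\,dt}{(t+x)^2(t+y)^2}.
\end{aligned}\tag{6}$$

Clearly $l>0$. The weight $w_1$ changes sign, so $k$ needs an argument.

**Sign lemma.** *Let $w(t)$ change sign once, at $t_0$, and let $K(x,y)=\int_0^\infty w\,dt/[(t+x)^2(t+y)^2]$ satisfy $K(x_0,x_0)>0$. If $w$ goes from negative to positive, then $K>0$ for all $x,y\ge x_0$. If it goes from positive to negative, then $K>0$ for all $x,y\le x_0$.*

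To prove this, set $R(t)=(t+x_0)^4/[(t+x)^2(t+y)^2]$. This function is non-decreasing in the first case and non-increasing in the second. In both cases $w(t)[R(t)-R(t_0)]\ge0$. Dividing by $(t+x_0)^4$ and integrating gives $K(x,y)\ge R(t_0)K(x_0,x_0)>0$.

Now set $M=1$ and define $N_n(x)=\int_0^\infty t^n\,dt/[(t+1)^2(t+x)^4]$. One has

$$N_1(\tfrac12)=\tfrac83(42\ln2-29),\qquad N_2(\tfrac12)=\tfrac83(25-36\ln2).$$

Thus $11N_2-4N_1=\tfrac83(391-564\ln2)=0.17>0$ at $x=\frac12$, and the lemma yields

$$k(x,y)>0\qquad\text{for }x,y\ge M^2/2.\tag{7}$$

The maximum depends only on the two integrals $b=\int l\,dx$ and $c=\iint k\,dx\,dy$:

$$b=\frac{\alpha_s^2\,\big(AJ_2^{LR}+BJ_1^{LR}\big)}{18\,\kappa|\lambda|M^2},\qquad
c=\frac{\alpha_s^2\,\big(11J_2^{RR}-4J_1^{RR}\big)}{144\,\kappa|\lambda|^2M^2}.\tag{8}$$

With squark masses in units of $M$,

$$J_n^{XY}=T_n(m_X^2,m_Y^2)-T_n(m_X^2,\bar m_Y^2)-T_n(\bar m_X^2,m_Y^2)+T_n(\bar m_X^2,\bar m_Y^2),$$

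where $T_n(x,y)=\int_0^\infty t^n\,dt/[(t+1)^2(t+x)(t+y)]$. Explicitly,

$$T_1=\frac{p(x)-p(y)}{y-x},\qquad T_2=\frac{y\,p(y)-x\,p(x)}{y-x},\qquad p(x)=\frac{1-x+x\ln x}{(1-x)^2}.$$

### 2.3 The maximum

**Theorem.** *Let $m_R^2\ge M^2/2$. Every hermitian $\mathsf M_R$ with spectrum in $I_R$ obeys*

$$|\Delta_s-\Delta_0|\le b+c,\tag{9}$$

$$|\mathrm{Im}\,\Delta_s|\le F\equiv\sin\xi_0\,(b+2c\cos\xi_0),\qquad \cos\xi_0=\frac{\sqrt{b^2+32c^2}-b}{8c},\tag{10}$$

*with $0<\xi_0<\pi/2$. Equality in Eq. (10) holds if and only if*

$$\mathsf M_R=\begin{pmatrix}m_d^2&0&0\\0&\bar m_R^2-\frac12\delta&-\frac12\delta\,\eta\, e^{i\xi}\\0&-\frac12\delta\,\eta^*e^{-i\xi}&\bar m_R^2-\frac12\delta\end{pmatrix},\qquad\delta=\bar m_R^2-m_R^2,\tag{11}$$

*with $\xi=\pm\xi_0$ and arbitrary $m_d^2\in I_R$. The same matrix with $\xi=0$ saturates Eq. (9).*

For $m_d=\bar m_R$, Eq. (11) is the CMM matrix of Ref. [2]. It has $f\equiv e^{i\xi}$, so that

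$$\Delta_s=\Delta_0+b\,e^{i\xi}+c\,e^{2i\xi}.\tag{12}$$

The difficulty lies in Eq. (10). The two terms of Eq. (5) prefer different phases of $f$, and they weight the mass range differently. A third squark allows the phase of $f$ to vary with $x$, which might improve on Eq. (12). The proof shows in five steps that it never does.

*Step 1: the constraint from unitarity.* Let $x_0<\dots<x_n$ list the eigenvalues of $\mathsf M_R$ together with the end points of $I_R$. Let $\Pi_j$ be the eigenprojector at $x_j$, which is zero if $x_j$ is not an eigenvalue. Call $f_j$ the value of $f$ on $(x_{j-1},x_j)$, and put $f_0=f_{n+1}=0$. Then $f_{j+1}-f_j=2\eta^*(\Pi_j)_{sb}$ for $j=0,\dots,n$. Two uses of the Cauchy–Schwarz inequality give

$$\sum_{j=0}^n|f_{j+1}-f_j|\le2\sum_{j=0}^n\sqrt{(\Pi_j)_{ss}(\Pi_j)_{bb}}\le2.\tag{13}$$

So $f$ is a closed polygon through the origin with length at most 2. In particular $|f_j|\le1$, which together with $l,k>0$ proves Eq. (9).

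Let $\mathcal K\subset\mathbb C^n$ be the set of all such polygons. It is compact and convex. Writing $f_j=u_j+iv_j$, Eq. (5) gives

$$\mathrm{Im}\,\Delta_s=\Phi(f)\equiv\sum_jl_jv_j+2\sum_{i,j}k_{ij}u_iv_j ,$$

where $l_j>0$ and $k_{ij}=k_{ji}>0$ are the kernels integrated over the subintervals. Since $\Phi(f^*)=-\Phi(f)$, it suffices to maximise $\Phi$ on $\mathcal K$.

*Step 2: folding.* The map $u+iv\mapsto|u|+i|v|$ fixes the origin and increases no distance, so it maps $\mathcal K$ into itself. It does not decrease $\Phi$. Hence it turns any maximiser into a maximiser $\hat f$ lying in the closed first quadrant.

*Step 3: linearisation.* Because $\mathcal K$ is convex, the derivative of $\Phi$ at $\hat f$ towards any $g\in\mathcal K$ is non-positive. Thus $\hat f$ also maximises the linear function

$$g\mapsto\mathrm{Im}\sum_j\psi_jg_j,\qquad \psi_j=l_j+2\sum_ik_{ij}\hat f_i .$$

By Step 2, $\mathrm{Re}\,\psi_j>0$ and $\mathrm{Im}\,\psi_j\ge0$. Therefore $\mathrm{Re}(\psi_i\psi_j^*)>0$ for all $i,j$.

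*Step 4: the maximiser is constant.* Put $S_j=\sum_{i\le j}\psi_i$, with $S_0=0$ and $S=S_n$. Summation by parts gives

$$\sum_j\psi_jg_j=-\sum_{j=0}^n\Big(S_j-\frac S2\Big)(g_{j+1}-g_j).$$

Moreover,

$$\Big|S_j-\frac S2\Big|^2=\frac{|S|^2}4-\mathrm{Re}\big[S_j(S-S_j)^*\big].$$

By Step 3 this is strictly less than $|S|^2/4$ for $0<j<n$, while it equals $|S|^2/4$ for $j=0,n$. With Eq. (13) we get $|\sum\psi_jg_j|\le|S|$. Equality requires that $g$ has no interior jump and has modulus one.

The constant $g_j=iS^*/|S|$ achieves $\mathrm{Im}\sum\psi_jg_j=|S|$. Hence $\hat f\equiv e^{i\xi}$ for some $\xi\in[0,\pi/2]$, and $\Phi(\hat f)=b\sin\xi+c\sin2\xi$. This expression has a single maximum in the quadrant, where $4c\cos^2\xi+b\cos\xi-2c=0$. That proves Eq. (10).

*Step 5: the matrix.* Any maximiser folds to $e^{i\xi_0}$, so $|u_j|=\cos\xi_0$ and $|v_j|=\sin\xi_0$. All coefficients of $\Phi$ are positive, so the maximal value forces $v_j>0$ and then $u_j>0$. Hence $P_{sb}(x)=\eta e^{i\xi_0}/2$ throughout the interior of $I_R$.

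For a projector,

$$|P_{db}|^2+|P_{sb}|^2=P_{bb}(1-P_{bb})\le\tfrac14 .$$

It follows that $P_{bb}=\frac12$ and $P_{db}=0$. In the same way $P_{ss}=\frac12$ and $P_{ds}=0$. Inserting these values into $\mathsf M_R=\bar m_R^2-\int_{I_R}P\,dx$ gives Eq. (11). Conversely, this matrix attains the bounds by Eq. (12). $\blacksquare$

Three remarks complete the result.

- For $m_R^2<M^2/2$, Eqs. (9) and (10) remain valid if $c$ is computed with $|w_1|$ in place of $w_1$. The folding step bounds $\Phi$ by the corresponding expression with a positive kernel, and Steps 3 and 4 apply to the latter. I do not claim sharpness in this case.
- The phase itself follows from $\sin\phi_s^\Delta=\mathrm{Im}\,\Delta_s/|\Delta_s|$. For $b+c<\Delta_0$ the largest $|\sin\phi_s^\Delta|$ lies between $F/(\Delta_0+b+c)$ and $F/(\Delta_0-b-c)$. For heavy superpartners $\Delta_0\simeq1$, so the largest phase is close to $F$.
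- The maximiser has vanishing $d$–$s$ and $d$–$b$ entries. The matrix that is best for $B_s$ mixing therefore adds nothing to the $K$ and $B_d$ gluino boxes.

## 3 Grand unification with heavy superpartners

### 3.1 The size of the phase

I use $|\lambda|=0.041$, $\alpha_s(m_b)=0.225$ and $\alpha_s(m_t)=0.1085$, with two choices of matching scale:

| $M$ [TeV] | $\mu$ [TeV] | $\alpha_s(\mu)$ | $A$ | $B$ | $\kappa$ [TeV$^{-2}$] |
|---|---|---|---|---|---|
| 2.5 | 5 | 0.076 | 7.72 | 155 | 0.0576 |
| 10 | 10 | 0.072 | 8.48 | 167 | 0.0585 |

Eqs. (8) and (10) then give the following values, with $b$, $c$ and $F$ in units of $10^{-3}$:

| $M$ [TeV] | $I_L/M^2$ | $I_R/M^2$ | $J_1^{LR}$ | $J_2^{LR}$ | $b$ | $c$ | $F$ |
|---|---|---|---|---|---|---|---|
| 2.5 | [5.4, 9] | [5.4, 9] | 0.00221 | 0.00517 | 8.3 | 3.2 | 10.0 |
| 2.5 | [3.6, 9] | [5.4, 9] | 0.00445 | 0.00966 | 16.6 | 3.2 | 17.7 |
| 10 | [1, 9] | [1, 9] | 0.0993 | 0.1234 | 21.2 | 3.5 | 22.3 |
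| 10 | [1, ∞) | [1, ∞) | 1/6 | 1/3 | 36.9 | 11.0 | 41.9 |

Here $J_n^{RR}=J_n^{LR}$, except in the second row, where $J_n^{RR}$ is that of the first row. Keeping only $\tilde Q_1$, as in Refs. [7,8], amounts to setting $b=0$. The maximum is then $c$.

The first two rows have a right-handed splitting of 40%, which the CMM running readily produces [5]. The left-handed splitting is 40% or 60%. It is normally the larger of the two, because the top Yukawa coupling keeps acting on the doublets below the GUT scale. These spectra are illustrations and not the output of a renormalisation-group run. They show the phase rising from 3 mrad, below the projected LHCb precision of about 4 mrad [15], to 10–18 mrad.

The dominance of the omitted term is general. *If $I_L\supseteq I_R$, $\bar m_R\le4M$ and $\mu\ge1$ TeV, then $b>c$.* To see this, restrict the $y$ integral in $l$ to $I_R$, which can only lower $b$. The difference $b-c$ is then bounded below by a positive multiple of $\iint K\,dx\,dy$, with the weight

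$$w=\frac{t\,\big[8|\lambda|(At+BM^2)-11t+4M^2\big]}{(t+M^2)^2}\ \ge\ \frac{t\,(44.6M^2-9.1\,t)}{(t+M^2)^2}.$$

The inequality uses $A\ge5.8$ and $B\ge124$, valid for $\alpha_s(\mu)\le0.0885$. Since $N_1(16)/N_2(16)=0.248>9.1/44.6$, the second case of the sign lemma proves the claim. The leading dependence on the CMM phase is then $\sin\xi$, rather than $\sin2\xi$.

Because the kernels are positive, $b$, $c$ and $F$ grow when the intervals are enlarged. The last row therefore covers every spectrum in which the down-type squarks are heavier than the gluino:

$$\sup|\mathrm{Im}\,\Delta_s|=0.042\,\Big(\frac{10\ \text{TeV}}{M}\Big)^2,\tag{14}$$

up to the logarithmic running of the couplings. The present $2\sigma$ range can thus be saturated up to $M\approx10$ TeV. With $\tilde Q_1$ alone the corresponding figure is about 6 TeV.

Very large splittings drive the third generation tachyonic at two loops [16], so Eq. (14) is an envelope. The third row shows that a mass ratio of three already gives half of it.

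### 3.2 The $\theta_{13}$ problem

The objection of Ref. [6] identifies the rotation $U$ of the $\bar{\mathbf 5}$ multiplets with $U_{\rm PMNS}$. The light sfermion then has an electron or down-quark component $\sin\theta_{13}$, in conflict with Eq. (11). This identification assumes that the Majorana matrix $M_N$ is exactly diagonal in the up-quark basis [5].

The freedom in $M_N$ is familiar from the seesaw literature [17]. I show here that a very small use of it suffices. Let $D=\mathrm{diag}(y_u,y_c,y_t)$ be the neutrino Yukawa matrix. Up to a sign, the light mass matrix is $m_\nu=v_u^2\,U^*DM_N^{-1}DU^\dagger$. For any unitary $R$ and light masses $\hat m=\mathrm{diag}(m_1,m_2,m_3)$, the choice

$$M_N=v_u^2\,D\,R\,\hat m^{-1}R^{T}D\tag{15}$$

gives $m_\nu=(UR)^*\hat m\,(UR)^\dagger$. Thus $U_{\rm PMNS}=UR$, while the sfermion texture is still set by $U$.

Keep $U$ tri-bimaximal, as in Ref. [2], so that Eq. (11) holds. Take $R=\mathrm{diag}(1,1,e^{i\varphi})R_{23}(\vartheta)$, with $R_{23}$ a real rotation. Then

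$$\sin^2\theta_{13}=\tfrac13\sin^2\vartheta,\qquad \sin^2\theta_{12}=1-\frac{2}{3\cos^2\theta_{13}} .$$

The measured $\sin^2\theta_{13}=0.022$ requires $\sin^2\vartheta=0.066$. One then finds $|(U_{\rm PMNS})_{\mu3}|^2=0.49+0.20\cos\varphi$, so $\varphi$ can be chosen to fit $\theta_{23}$. This is the known trimaximal pattern TM$_1$ [18]. It gives $\sin^2\theta_{12}=0.318$, in agreement with the JUNO value $0.3092\pm0.0087$ [19].

The only off-diagonal entry of $M_N$ obeys

$$\Big|\frac{(M_N)_{23}}{(M_N)_{33}}\Big|=\frac{y_c}{y_t}\,\frac{(m_3-m_2)\sin\vartheta\cos\vartheta}{m_3\sin^2\vartheta+m_2\cos^2\vartheta}<\frac{y_c}{y_t}\approx3\cdot10^{-3}\tag{16}$$

for normal ordering, where $m_3/m_2\le5.9$. The matrix $M_N$ enters the sfermion running only through the decoupling thresholds. The $\mu$–$e$ slepton entry that it induces is therefore of order $y_c^2$, and the squark texture is unchanged. A heavy-neutrino mixing angle ten times smaller than $|V_{cb}|$ removes the $\theta_{13}$-induced $\mu\to e\gamma$ amplitude.

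### 3.3 Other constraints

This subsection contains estimates, which are not part of the proof.

The parameters $b$ and $c$ do not depend on $\tan\beta$, the higgsino mass or the trilinear terms. With stops near 10 TeV and $\tan\beta\approx10$, stop mixing can be chosen to give $m_h=125$ GeV [20].

For the lepton dipoles, take a common mass $m$ for the light sleptons, the electroweak gauginos and the higgsinos, and take maximal splitting. The standard expressions [21] give $B=48\pi^3\alpha|\mathcal A|^2/G_F^2$, multiplied by $0.17$ for the $\tau$, with

$$\mathcal A_{\tau\mu}\approx\frac{5g^2+g'^2}{768\pi^2}\,\frac{\tan\beta}{m^2},\qquad
\mathcal A_{\mu e}\approx\frac{m_\tau}{m_\mu}\,\frac{|V_{td}|\,g'^2}{384\pi^2}\,\frac{\tan\beta}{m^2}.$$

The second amplitude is the $m_\tau$-enhanced term which survives for Eq. (11) [22]. For $m=10$ TeV and $\tan\beta=10$ one gets $B(\tau\to\mu\gamma)\approx10^{-11}$ and $B(\mu\to e\gamma)\approx2\cdot10^{-14}$. The limits are $4.2\cdot10^{-8}$ and $1.5\cdot10^{-13}$ [23].

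The zeros in Eq. (11) must be accurate. A $\tilde d_R$ admixture $\epsilon$ in the light squark gives a kaon coefficient $|C_4^K|=\sqrt2\,|V_{td}\,\epsilon\,C_4|$. For the last row of the table this is $6\cdot10^{-15}|\epsilon|\ \text{GeV}^{-2}$. For a generic phase, the $\epsilon_K$ limit of about $10^{-17}\,\text{GeV}^{-2}$ [24] then requires $|\epsilon|\lesssim10^{-3}$. This restricts the SU(5)-breaking Yukawa corrections studied in Ref. [8].

The strange-quark chromoelectric dipole moment probes the same phase [25]. It is proportional to the left–right sbottom mixing, which does not enter $b$ or $c$. I have not analysed it.

## 4 Conclusions

Ref. [2] showed by a scan that one SO(10) model can produce a large $B_s$ mixing phase. Eq. (10) gives the exact one-loop gluino maximum for every model with CKM-like left-handed squark mixing and arbitrary right-handed mixing, provided $m_R^2\ge M^2/2$. The maximal-mixing texture suggested by atmospheric neutrinos is the only one which attains it. The mixed-chirality term enlarges the CMM phase severalfold, and it extends the gluino masses probed by present data to about 10 TeV. The measured $\theta_{13}$ does not exclude this texture.

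The numerical values are leading-order results. I have not repeated the seven-parameter scan, and I do not claim that Planck-scale universality reaches the extremal spectra. A new scan should use Eq. (12) for the mixing amplitude and Eq. (15) for the neutrino sector.

## References

1. LHCb collaboration, arXiv:2608.14119; average as reported by L. Foreman, arXiv:2610.26188.
2. U. Nierste, arXiv:1107.0621.
3. A. Lenz *et al.*, Phys. Rev. D **83**, 036004 (2011).
4. T. Moroi, JHEP **0003**, 019 (2000); D. Chang, A. Masiero and H. Murayama, Phys. Rev. D **67**, 075013 (2003).
5. J. Girrbach *et al.*, JHEP **1106**, 044 (2011); J. Girrbach, arXiv:1108.4852.
6. U. Nierste, arXiv:1304.3831; A. J. Buras and J. Girrbach, arXiv:1306.3775.
7. S. Jäger and U. Nierste, hep-ph/0312145; see also the account of Ref. [5] in A. J. Buras and J. Girrbach, arXiv:1204.5064.
8. S. Trine, S. Westhoff and S. Wiesenfeldt, JHEP **0908**, 002 (2009).
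9. R. Harnik *et al.*, hep-ph/0212180; J. Hisano and Y. Shimizu, arXiv:0805.3327; B. Dutta and Y. Mimura, arXiv:0805.2988; A. J. Buras, M. Nagai and P. Paradisi, arXiv:1011.4853.
10. M. Endo and S. Mishima, hep-ph/0603251; J.-h. Park and M. Yamaguchi, arXiv:0809.2614.
11. J. S. Hagelin, S. Kelley and T. Tanaka, hep-ph/9304218; F. Gabbiani *et al.*, Nucl. Phys. B **477**, 321 (1996), whose conventions I follow.
12. J. A. Bagger, K. T. Matchev and R.-J. Zhang, hep-ph/9707225.
13. R. J. Dowdall *et al.*, arXiv:1907.01025.
14. A. J. Buras, M. Jamin and P. H. Weisz, Nucl. Phys. B **347**, 491 (1990).
15. LHCb collaboration, arXiv:1808.08865.
16. N. Arkani-Hamed and H. Murayama, hep-ph/9703259.
17. J. A. Casas and A. Ibarra, hep-ph/0103065; A. Masiero, S. K. Vempati and O. Vives, hep-ph/0209303.
18. C. H. Albright and W. Rodejohann, arXiv:0812.0436; S. Antusch *et al.*, arXiv:1108.4278.
19. JUNO collaboration, Nature **654**, 343 (2026).
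20. E. Bagnaschi *et al.*, arXiv:1407.4081.
21. J. Hisano *et al.*, hep-ph/9510309; T. Moroi, hep-ph/9512396.
22. J. Hisano *et al.*, hep-ph/9805367.
23. Belle collaboration, arXiv:2103.12994; MEG II collaboration, arXiv:2504.15711.
24. UTfit collaboration, arXiv:0707.0636.
25. J. Hisano and Y. Shimizu, hep-ph/0308255.
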